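\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\CL}{\mathcal L}
\newcommand{\CK}{\mathcal K}
\newcommand{\CA}{\mathcal A}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Nis}{\mathrm{Nis}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Twisted forms over affine surfaces]{Twisted forms of simple Lie algebras over affine surfaces}
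\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a two-dimensional version of Harder's theorem. On an affine surface $\Spec(R)$ over an algebraically closed field of characteristic $0$, the torsors under a generically isotropic, simply connected simple group scheme are classified by $SK_0(R)$. The surface may have arbitrary singularities, except in types $A_1$ and ${}^2A_2$. We deduce the classification of all twisted forms of $\g\otimes R$ for $\g$ simple and not of type $A$, and of the generically isotropic forms in type $A$, with the same exceptions. We also give a criterion, on smooth surfaces, for the Cartan subalgebras to fall into finitely many conjugacy classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple complex Lie algebra of finite dimension and let $R$ be the ring of functions of an affine variety $X$. A twisted form of $\g\otimes R$ is an $R$-Lie algebra $\CL$ which becomes isomorphic to it on an \'etale cover of $X$. For $X=\Gm$ the forms are the loop algebras underlying the affine Kac--Moody algebras. For the projective line minus three points they were classified by Chernousov, Gille and Pianzola \cite{CGP1} in terms of dessins d'enfants. Both cases rest on Harder's theorem \cite{H}, by which a torsor under a semisimple group scheme over a smooth complex affine curve is trivial. On a curve, a form is therefore determined by the cover $\delta(\CL)$ which records the monodromy of its Dynkin diagram.

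What replaces this statement on a surface? Two further invariants appear. One is the Tits class $t(\CL)$, which lies in a finite set. The other is the class of the projective module $\CL$ in $K_0(R)$. It gives an element $e(\CL)$ of the group $SK_0(R)$, which for smooth $X$ is the Chow group of zero-cycles and can be uncountable.

Our first aim is to show that there is nothing else:
\begin{quote}
\emph{Let $X$ be any integral affine surface and let $\g$ be not of type $A$. The twisted forms of $\g\otimes R$ are classified by the triple $(\delta,t,e)$, and every triple occurs.}
\end{quote}
For example, the forms of type $E_8$ are in bijection with $SK_0(R)$. In type $A$ the same invariants classify the forms with isotropic generic fibre, provided that $X$ is smooth in types $A_1$ and ${}^2A_2$. The isotropy condition is sharp: a generically anisotropic form shares its invariants with uncountably many others. These results are in Section 7. They follow from Theorem \ref{main}, which identifies $H^1(X,G)$ with $SK_0(R)$ for $G$ simply connected, simple and generically isotropic.

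Our second aim concerns the conjugacy of Cartan subalgebras. For three-point algebras it holds exactly when the dessin has genus $0$ \cite[\S9]{CGP1}. Section 8 gives the corresponding criterion on smooth surfaces.

Several special cases of Theorem \ref{main} were known. For $\SL_n$ it is the theorem of Murthy and Swan \cite{MuS}. For split $G$ and smooth $X$ it follows by combining \cite{dJHS} with the $\A^1$-homotopy theory of \cite{AHW1} and \cite{MS}; see \cite{AHW2} and \cite[Proposition 7.4]{FFR} for $G_2$. For non-split groups, the surface that has been studied is $\Gm^2$, where $SK_0$ vanishes. There the classification was conjectured by Gille and Pianzola \cite{GP}, and it follows from \cite{CGP3} and \cite{S2}.

The proof follows Harder's plan of gluing and approximation. We cut $X$ into a smooth open set and the henselian neighbourhood of a curve which contains the singularities. The two pieces meet in a Dedekind scheme, over which $G$ is quasi-split. We use $\A^1$-homotopy theory only on the smooth part, to compare the gluing data for $G$ with those for $\SL_2$. There need be no nontrivial homomorphism $\SL_2\to G$ over the function field. Such homomorphisms do exist over the henselization at every other point, and this is enough.

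\section{Notation and conventions}

We work over an algebraically closed field $k$ of characteristic $0$. Throughout, $X=\Spec(R)$ is an integral affine $k$-scheme of finite type and dimension $2$, with function field $K$. It is smooth only where we say so. Cohomology is \'etale unless marked otherwise. The twist of an object $N$ by a torsor $E$ is written ${}^EN$.

A \emph{simple} group scheme means a semisimple simply connected one with almost simple geometric fibres. For a simple Lie algebra $\g$ over $k$, the twisted forms of $\g\otimes_kR$ are the Lie algebras of the simple $R$-groups of the same type. A pinning splits the map $\Aut(\g)\to\Out(\g)$. An $\Out(\g)$-torsor $\delta$ over $X$ thus defines a quasi-split simple $R$-group $G_\delta$. We write $\mu_\delta$ for its centre and $\CL_\delta$ for its Lie algebra.

The following three theorems collect the main results that we quote.

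\begin{theorem}\label{fields}
Let $F$ be a finite extension of $K$ and $G$ a simple $F$-group with centre $\mu$.

{\rm (a)} $H^1(F,G)=1$.

{\rm (b)} The map $H^1(F,G^{\ad})\to H^2(F,\mu)$ is bijective. If $G$ is not of type $A$, it is isotropic.

{\rm (c)} If $G$ is isotropic, $G(F)$ is generated by the $F$-points of the unipotent radicals of its parabolic subgroups.
\end{theorem}

See \cite[\S\S1, 2, 4]{CTGP}. The hypotheses of that paper hold by \cite{dJ}, and type $E_8$ is settled in \cite{dJHS}.

Let $SK_0(R)\subset K_0(R)$ be the group of classes of rank $0$ and trivial determinant. By Serre's splitting theorem, each of its elements is $[V]-2$ for a vector bundle $V$ with structure group $\SL_2$. A general section of $V$ vanishes at finitely many smooth points, so $SK_0(R)$ is the subgroup generated by the classes of smooth points. If $X$ is smooth, it is isomorphic to $\CH^2(X)$.

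\begin{theorem}[\cite{Le}, \cite{Kr}]\label{div}
The group $SK_0(R)$ is uniquely divisible.
\end{theorem}

\begin{theorem}\label{hi}
Let $A$ be a regular $k$-algebra and $G$ a simple $A$-group.

{\rm (a)} If $G$ contains $\Gm$, every generically trivial $G$-torsor over $A[T]$ is extended from $A$.

{\rm (b)} Assume that $G$ contains $\Gm^2$. Let $P^\pm$ be any pair of opposite, fibrewise proper parabolic subgroups, with unipotent radicals $U^\pm$. If $g\in G(A[T])$ and $g(0)=1$, then $g(1)$ lies in the subgroup generated by $U^+(A)$ and $U^-(A)$.
\end{theorem}

Part (a) is \cite[Theorem 4.4]{S1}; see also \cite[Theorem 1.5]{C}. Part (b) is the main theorem of \cite{S3}, together with the fact that the subgroup in question does not depend on $P^\pm$ \cite{PS}.

\section{Harder's theorem near a curve}

We call $f\in R$ \emph{admissible} if it is neither zero nor a unit and $R_f$ is smooth. Every nonzero element of $R$ divides an admissible one. For $f$ admissible, let $R^h$ be the henselization of $R$ along the ideal $(f)$, and put
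$$U=\Spec(R_f),\qquad B=R^h[1/f].$$
The ring $R^h$ is noetherian of dimension $2$, and $f$ lies in its Jacobson radical. Hence $\dim B\le1$. Since $B$ is a filtered colimit of \'etale $R_f$-algebras, it is regular. It is therefore a finite product of Dedekind domains. Torsors and projective modules over $R_f$ and $R^h$ can be glued along $B$, because the square formed by $R,R_f,R^h,B$ is a limit of elementary Nisnevich squares.

\begin{proposition}\label{curve}
{\rm (i)} $H^2(R^h,\mu)=0$ for every finite \'etale commutative $R^h$-group $\mu$.

{\rm (ii)} $H^1(R^h,H)=1$ for every semisimple $R^h$-group $H$.

{\rm (iii)} $H^1(B,G_\delta)=1$ for every $\delta$.
\end{proposition}

\begin{proof}
Let $C$ be the reduced affine curve $f=0$. By \cite{Ga} we have $H^2(R^h,\mu)=H^2(C,\mu)$, and this group vanishes. This proves (i).

By (i) it suffices to prove (ii) for $H$ simply connected. An $H$-torsor $E$ is smooth and affine, so by Hensel's lemma it suffices to find a section over $C$. Let $\widetilde C$ be the normalization of $C$, and let $Z\subset C$ and $\widetilde Z\subset\widetilde C$ be the finite subschemes defined by the conductor. Then
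$$E(C)=E(\widetilde C)\times_{E(\widetilde Z)}E(Z),$$
and $E(Z)\ne\emptyset$. By \cite[\S3]{CGP1}, $E(\widetilde C)\neq\emptyset$ and $H$ is quasi-split over $\widetilde C$. Let $U^\pm$ be the unipotent radicals of two opposite Borel subgroups over $\widetilde C$. The group $H(\widetilde Z)$ is generated by $U^\pm(\widetilde Z)$, and these points lift to $\widetilde C$. So $H(\widetilde C)\to H(\widetilde Z)$ is onto, and $E(C)\neq\emptyset$.

The fraction fields of the factors of $B$ are algebraic over $K$. A $G_\delta$-torsor over $B$ is thus generically trivial by Theorem \ref{fields}(a). Since $G_\delta$ is quasi-split and simply connected, the torsor is trivial \cite[Satz 3.3]{H}.
\end{proof}

Let $H$ be a semisimple $R$-group. For $g\in H(B)$ we denote by $E(g)$ the torsor obtained by gluing the trivial torsors over $R_f$ and $R^h$ by means of $g$. By (ii), every torsor which is trivial over $U$ has this form. Moreover
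\begin{equation}\label{coset}
E(g)\simeq E(g')\iff g'\in H(R_f)\,g\,H(R^h).
\end{equation}

Assume that $H$ is simply connected. Applying (ii) to adjoint groups, we see that over $R^h$ the group $H$ is the twist of a Chevalley group by pinned automorphisms. This provides two kinds of homomorphisms $\varphi:\SL_2\to H$ over $R^h$.

The pinned automorphisms fix the principal $\SL_2$ attached to the pinning, so it descends to $H$. We call the result a \emph{principal homomorphism}.

Suppose next that $H$ is simple. The highest root of a Killing couple defines a subgroup of $H$ which is a form of $\SL_2$. A \emph{root homomorphism} is an isomorphism of $\SL_2$ onto such a subgroup. Root homomorphisms exist over $R^h$, by (ii) for $\mathrm{PGL}_2$. They also exist over any local ring over which $H$ is quasi-split.

\section{Torsors obtained by gluing}

In this section $H\neq1$ is a semisimple simply connected $R$-group. It acts with finite kernel on a finitely generated projective $R$-module $N$. For an $H$-torsor $E$ we put
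$$e_N(E)=[{}^EN]-[N]\in SK_0(R).$$
For admissible $f$ there is an exact Mayer--Vietoris sequence \cite[V.7]{W}
\begin{equation}\label{MV}
K_1(R_f)\oplus K_1(R^h)\longrightarrow K_1(B)\overset{\partial}{\longrightarrow}K_0(R).
\end{equation}
The map $\partial$ is defined by gluing, so $e_N(E(g))=\partial[g\,|\,N\otimes_RB]$.

The \emph{index} of a representation $V$ of $\SL_2$ with weights $m_j$ is $n(V)=\frac12\sum m_j^2$. Let $\varphi$ be a principal or a root homomorphism over $R^h$. Since $X$ is connected, the fibres of $N$ all have the same index $n>0$ with respect to $\varphi$. This number depends on the kind of $\varphi$, but not on $f$.

\begin{lemma}\label{index}
For $x\in\SL_2(B)$ we have $e_N\big(E(\varphi(x))\big)=n\,\partial[x]$.
\end{lemma}

\begin{proof}
For a representation $V$ of $\SL_2$ over $\mathbb Q$, put $\beta(V)=[x\,|\,V\otimes B]\in SK_1(B)$. The map $\beta$ is additive, and
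$$\beta(V\otimes V')=\dim(V')\beta(V)+\dim(V)\beta(V').$$
The index obeys the same rules. The standard representation has index $1$ and generates the representation ring. Hence $\beta(V)=n(V)[x]$.

Write $N\otimes_RB=\bigoplus V_i\otimes N_i$, with $V_i$ irreducible and $N_i$ projective over $B$. The class of $\varphi(x)$ is $\sum[N_i]\cdot\beta(V_i)$. On each Dedekind factor of $B$, the class $[N_i]$ differs from its rank by the class of an artinian quotient $B/\mathfrak a$. The latter annihilates $SK_1(B)$, by the projection formula and because $SK_1(B/\mathfrak a)=0$. The class of $\varphi(x)$ is therefore $n[x]$.
\end{proof}

\begin{lemma}\label{countable}
If $H_K$ is anisotropic, the group $H^{\ad}(R_f)$ is countable.
\end{lemma}

\begin{proof}
Embed $H^{\ad}$ in an affine space $\A^m_R$. For a finite dimensional $k$-subspace $V\subset R_f$, the points of $H^{\ad}$ with coordinates in $V$ are the $k$-points of a closed subscheme $Z$ of $V^m$. Since $R_f$ has countable dimension, it suffices to show that $Z$ is finite.

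Otherwise there is a nonconstant map $C\to Z$, with $C$ a smooth connected affine $k$-curve. It defines a nonconstant morphism $C_K\to H^{\ad}_K$. Since $H_K$ is anisotropic, Bruhat--Tits theory gives $H^{\ad}\big(K(\!(s)\!)\big)=H^{\ad}\big(K[\![s]\!]\big)$. The points at infinity of $C$ are $k$-rational, so the morphism extends to the smooth completion of $C_K$. Its target is affine, so it is constant. This is a contradiction.
\end{proof}

\begin{proposition}\label{onto}
{\rm (i)} The map $e_N:H^1(X,H)\to SK_0(R)$ is surjective.

{\rm (ii)} If $H_K$ is anisotropic and $k$ is uncountable, every fibre of $e_N$ has uncountable image in $H^1(X,H^{\ad})$.
\end{proposition}

\begin{proof}
Let $n$ be the index for principal homomorphisms, and let $z\in SK_0(R)$. By Theorem \ref{div} we can write $z=n([V]-2)$, with $V$ an $\SL_2$-bundle. Choose an admissible $f$ such that $V$ is trivial over $U$. Then $[V]-2=\partial[x]$ for some $x\in\SL_2(B)$. For $\varphi$ principal, Lemma \ref{index} gives $e_N\big(E(\varphi(x))\big)=z$. This proves (i).

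For $s\in k$ put
$$u_s=\begin{pmatrix}1&s/f\\0&1\end{pmatrix},\qquad g_s=\varphi(xu_s).$$
Since $[u_s]=0$, all the torsors $E(g_s)$ lie in the fibre over $z$. For $s\neq0$ the element $\varphi(u_s)$ does not preserve $\Lie(H)\otimes_RR^h$, as one sees by applying it to $d\varphi(\mathrm{diag}(1,-1))$. So the cosets $g_sH^{\ad}(R^h)$ are pairwise distinct. By Lemma \ref{countable}, each orbit of $H^{\ad}(R_f)$ contains only countably many of them. Now (ii) follows from (\ref{coset}).
\end{proof}

\begin{remark}
Nontrivial torsors under anisotropic groups have been constructed on particular surfaces since \cite{OS}. See \cite{Ra}, \cite{Fe}, and the Margaux algebra of \cite{GP}. Gluing along a divisor where the group becomes isotropic is the method of \cite{Fe}.
\end{remark}

\section{Application of $\A^1$-homotopy theory}

In this section $G$ is a simple $R$-group, and $f$ is an admissible element such that $G_U$ contains $\Gm$.

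For an $R_f$-algebra $A$, consider the simplicial group $G(A[\Delta^\bullet])$, and let $\pi_G(A)$ be its group of components. Two elements $g,g'\in G(A)$ have the same class in $\pi_G(A)$ if and only if $g'=h(1)g$ for some $h\in G(A[T])$ with $h(0)=1$. We then write $g\equiv g'$. Points of unipotent radicals of parabolic subgroups are $\equiv1$.

Let $\CK_G$ be the abelian sheaf on the small Nisnevich site of $U$ associated with $A\mapsto\pi_1G(A[\Delta^\bullet])$. We use the same notation for its pullback to a limit of affine \'etale $U$-schemes, such as $\Spec(B)$.

\begin{lemma}\label{post}
There is a homomorphism $c:\pi_G(A)\to H^1_{\Nis}(A,\CK_G)$, natural in the ind-\'etale $R_f$-algebra $A$ and in the $A$-group $G$. It is surjective for $A=R_f$ and bijective for $A=B$.
\end{lemma}

\begin{proof}
By Theorem \ref{hi}(a), the functor $H^1_{\Nis}(-,G)$ is $\A^1$-invariant on smooth affine $U$-schemes. By \cite[Theorem 2.4.2]{AHW1} there is then a simplicial presheaf $\mathcal F$ with Nisnevich descent whose value on any such scheme $\Spec(A)$ is weakly equivalent to $G(A[\Delta^\bullet])$. We restrict $\mathcal F$ to the small site of $U$.

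We claim that its stalks are connected. A stalk is taken at a henselian local ring $O$. If $O$ is a field, it is finite over $K$, and $\pi_G(O)=1$ by Theorem \ref{fields}(c). Otherwise the residue field $\kappa$ has cohomological dimension at most $1$. By Steinberg's theorem $G_\kappa$ is quasi-split, so $G(\kappa)$ is generated by points of unipotent radicals. The same then holds for $G(O)$, by a result of Gille and Stavrova \cite[Lemma 2.2]{GPa}. This proves the claim.

The Nisnevich cohomological dimension of a noetherian scheme is at most its dimension. For $A$ \'etale over $R_f$, the Postnikov tower of $\mathcal F$ therefore gives an exact sequence
$$H^2_{\Nis}(A,\pi_2\mathcal F)\longrightarrow\pi_G(A)\overset{c}{\longrightarrow}H^1_{\Nis}(A,\CK_G)\longrightarrow0.$$
All its terms commute with filtered colimits. For $A=B$ the first term vanishes, since $\dim B\le1$.
\end{proof}

By Morel \cite{Mo}, the $\A^1$-fundamental sheaf of $\SL_m$ is $\mathbf K_2^{MW}$ for $m=2$ and $\mathbf K_2^M$ for $m\ge3$. The stabilization map is the canonical surjection, whose kernel is the unramified sheaf $\mathbf I^3$. Finite extensions of $K$ are $C_2$-fields, so $\mathbf I^3$ vanishes on the small site of $U$. The sheaves $\CK_{\SL_m}$, $m\geq2$, are thus all identified by stabilization. We denote them by $\CK_2$.

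Let $Y$ be $U$, or $\Spec(B)$, or the henselization of $U$ at a closed point. For an abelian Nisnevich sheaf $\CA$ on $Y$ we have the Cousin complex
$$C^p(Y,\CA)=\bigoplus_{y\in Y^{(p)}}H^p_y(\CA).$$
The Nisnevich local cohomology group $H^i_y(\CA)$ vanishes for $i>\operatorname{codim}(y)$. Since $\dim Y\le2$, the coniveau spectral sequence gives a natural surjection
\begin{equation}\label{cousin}
H^1_{\Nis}(Y,\CA)\longrightarrow H^1\big(C^\bullet(Y,\CA)\big),
\end{equation}
which is bijective for $Y=\Spec(B)$.

Let $y\in Y^{(1)}$, with henselian local ring $O_y$ and fraction field $F_y$. Then $H^1_y(\CA)$ is the cokernel of $\CA(O_y)\to\CA(F_y)$. The residue field of $y$ is algebraic over the function field of a $k$-curve. By Steinberg's theorem and Hensel's lemma, $G$ is quasi-split over $O_y$. A root homomorphism $\psi$ over $O_y$ induces a map
$$\theta_y:H^1_y(\CK_2)\longrightarrow H^1_y(\CK_G).$$

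\begin{lemma}\label{theta}
The map $\theta_y$ does not depend on $\psi$, and it is surjective.
\end{lemma}

\begin{proof}
Killing couples over a local ring are conjugate \cite[XXVI.5]{SGA3}. Any other root homomorphism is therefore $\mathrm{int}(g)\circ\psi\circ\mathrm{int}(a)$, with $g\in G(O_y)$ and $a\in\GL_2(O_y)$. As in the proof of Lemma \ref{post} we have $g\equiv1$, so $\mathrm{int}(g)$ acts trivially on $\CK_G(F_y)$. The automorphism $\mathrm{int}(a)$ extends to conjugation by an element of $\SL_3(O_y)$. For the same reason it acts trivially on $\CK_2(F_y)$. This proves the first assertion.

Put $F=F_y$ and $G_p=G(F[\Delta^p])$. The group $G(F[T])$ is generated by $G(F)$ and the $F[T]$-points of the unipotent radical of a Borel subgroup \cite{Mar}. It follows that $G_0$ and $G_1$ are generated by points of unipotent radicals, and that they are perfect. The classifying space of $G_\bullet$ is simply connected, so its second integral homology group is $\pi_1(G_\bullet)=\CK_G(F)$. The spectral sequence $E^1_{pq}=H_q(G_p,\mathbb Z)$ converges to its homology, and $E^2_{20}=E^1_{11}=0$. So the natural map
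$$H_2(G(F),\mathbb Z)\longrightarrow\CK_G(F)$$
is onto (compare \cite{VW}).

Finally, for a quasi-split simple group over an infinite field, the Schur multiplier is generated by the symbols of the subgroup $\SL_2$ of the highest root. In other words, $\psi$ maps $H_2(\SL_2(F),\mathbb Z)$ onto $H_2(G(F),\mathbb Z)$. This is due to Moore and Matsumoto \cite{Mat} for split groups, and to Deodhar \cite[\S2]{De} for quasi-split groups. Hence $\CK_2(F)\to\CK_G(F)$ is onto, and so is $\theta_y$.
\end{proof}

By the first assertion, the maps $\theta_y$ commute with pullback from $U$ to the other schemes $Y$.

\begin{proposition}\label{key}
Let $\varphi:\SL_2\to G$ be a root homomorphism over $R^h$.

{\rm (i)} For every $g\in G(B)$ there is $x\in\SL_2(B)$ with $g\equiv\varphi(x)$.

{\rm (ii)} Let $x\in\SL_2(B)$. If $[x]$ lies in the image of $SK_1(R_f)\to SK_1(B)$, there is $\gamma\in G(R_f)$ with $\varphi(x)\equiv\gamma$ in $G(B)$.
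\end{proposition}

\begin{proof}
(i) By Lemma \ref{post} and (\ref{cousin}), the groups $\pi_{\SL_2}(B)$ and $\pi_G(B)$ are quotients of $C^1(B,\CK_2)$ and $C^1(B,\CK_G)$. The map induced by $\varphi$ on the latter groups is $\bigoplus\theta_y$, which is onto.

(ii) For $m$ large there is $u\in\SL_m(R_f)$ which differs from $x$ by a product of elementary matrices over $B$. Hence $c(x)$ is the restriction of $c(u)\in H^1_{\Nis}(U,\CK_2)$. Represent the image of $c(u)$ under (\ref{cousin}) by a cocycle $(a_y)\in C^1(U,\CK_2)$, and put
$$b=(\theta_y(a_y))\in C^1(U,\CK_G).$$

We claim that $b$ is a cocycle. The component of its differential at a closed point $z$ can be computed on the henselization $Y$ of $U$ at $z$. There $G$ is split. A root homomorphism over $Y$ gives a morphism of complexes $C^\bullet(Y,\CK_2)\to C^\bullet(Y,\CK_G)$, which is $\bigoplus\theta_y$ in degree $1$. The pullback of $b$ is thus the image of a cocycle, and the claim follows.

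By (\ref{cousin}) and Lemma \ref{post}, the class of $b$ comes from some $\gamma\in G(R_f)$. Over $B$, both $c(\gamma)$ and $c(\varphi(x))$ are represented by the pullback of $b$. Since $c$ and (\ref{cousin}) are injective over $B$, we get $\varphi(x)\equiv\gamma$.
\end{proof}

\section{Torsors under simply connected groups}

For a simple $R$-group $G$ we consider the condition
\begin{equation}\tag{$*$}
\text{$X$ is smooth, or $G$ is neither of type $A_1$ nor of outer type $A_2$.}
\end{equation}

\begin{lemma}\label{twist}
Assume that $X$ is smooth. Let $G$ be a simple $R$-group and $Q$ a parabolic subgroup of $G_K$. There are a $G$-torsor $E$ and a cocharacter $\lambda$ of ${}^EG$ over $X$ whose associated parabolic subgroup has the type of $Q$.
\end{lemma}

\begin{proof}
The scheme of parabolic subgroups is proper. So $Q$ extends to a parabolic subgroup $P$ over the complement $V$ of finitely many closed points. The scheme of Levi subgroups of $P$ is a torsor under the unipotent radical of $P$ \cite[XXVI.1.9]{SGA3}. Twist $P\subset G_V$ by this torsor. The twisted parabolic subgroup has a tautological Levi subgroup. The sum of the coroots of its unipotent radical is a central cocharacter $\lambda$ of that Levi subgroup, and $\lambda$ defines the twisted parabolic subgroup.

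The $G$-torsor induced over $V$ extends to a torsor $E$ over the regular surface $X$ \cite[Th\'eor\`eme 6.13]{CTS}. Since ${}^EG$ is affine and $\Gm\times X$ is normal, $\lambda$ extends as well.
\end{proof}

\begin{lemma}\label{runge}
Let $G$ be a simple $R$-group and $f$ an admissible element. Assume one of the following:

{\rm (a)} $X$ is smooth and $G$ contains $\Gm$;

{\rm (b)} $G_U$ contains $\Gm$, and $G$ is neither of type $A_1$ nor of outer type $A_2$.

\noindent If $g\equiv g'$ in $G(B)$, then $E(g)\simeq E(g')$.
\end{lemma}

\begin{proof}
Write $g'=h(1)g$, with $h\in G(B[T])$ and $h(0)=1$.

In case (a), gluing by $h(T)g$ gives a generically trivial torsor over $R[T]$. It is extended from $R$ by Theorem \ref{hi}(a). Its fibres at $0$ and $1$ are $E(g)$ and $E(g')$.

In case (b), let $U^\pm$ be the unipotent radicals of the two opposite parabolic subgroups defined by $\Gm\subset G_U$. Over $B$ the group $G$ is quasi-split, so by the assumption on its type it contains $\Gm^2$. By Theorem \ref{hi}(b), $h(1)$ is a product of elements of $U^\pm(B)$.

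Give $B$ the ring topology in which the $f^mR^h$ form a basis of neighbourhoods of $0$. Then $G(B)$ is a topological group and $G(R^h)$ is an open subgroup. Since $R/f^mR=R^h/f^mR^h$ for all $m$, the ring $R_f$ is dense in $B$. As $R_f$-schemes the $U^\pm$ are vector bundles, so $U^\pm(R_f)$ is dense in $U^\pm(B)$. Thus $h(1)$ lies in the closure of $G(R_f)$. Choose $\gamma\in G(R_f)$ such that $\gamma^{-1}h(1)$ belongs to the open subgroup $gG(R^h)g^{-1}$. Then $g'\in\gamma\,g\,G(R^h)$, and (\ref{coset}) applies.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a simple $R$-group, and consider the map
$$e:H^1(X,G)\longrightarrow SK_0(R),\qquad E\longmapsto[\Lie({}^EG)]-[\Lie(G)].$$

{\rm (i)} The map $e$ is surjective.

{\rm (ii)} If $G_K$ is isotropic and $(*)$ holds, $e$ is bijective.

{\rm (iii)} If $G_K$ is anisotropic and $k$ is uncountable, every fibre of $e$ is uncountable.
\end{theorem}

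\begin{proof}
Parts (i) and (iii) are contained in Proposition \ref{onto}. We prove the injectivity in (ii).

Replacing $G$ by ${}^EG$ changes $H^1(X,G)$ by the torsion bijection and $e$ by a translation. If $X$ is smooth, we may therefore assume by Lemma \ref{twist} that $G$ contains $\Gm$.

Take two torsors with the same invariant. They are generically trivial by Theorem \ref{fields}(a). Choose an admissible $f$ such that both are trivial over $U$ and $G_U$ contains $\Gm$. Then Proposition \ref{key} and Lemma \ref{runge} apply. Let $\varphi$ be a root homomorphism over $R^h$. By Proposition \ref{key}(i) and Lemma \ref{runge}, our torsors are $E(\varphi(x))$ and $E(\varphi(x'))$ for some $x,x'\in\SL_2(B)$.

Lemma \ref{index} gives $n\,\partial[x]=n\,\partial[x']$. Since $SK_0(R)$ is torsion free, $\partial[x]=\partial[x']$. By (\ref{MV}),
$$[x']-[x]=u+v,$$
where $u$ comes from $K_1(R_f)$ and $v$ from $K_1(R^h)$. The functor $K_1$ is the direct sum of the units and $SK_1$, so we may assume that $u$ and $v$ come from $SK_1$. The maximal spectrum of $R^h$ has dimension $1$, so $R^h$ has stable rank at most $2$. Hence $v=[y]$ with $y\in\SL_2(R^h)$.

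Proposition \ref{key}(ii), applied to $x'y^{-1}x^{-1}$, now gives $\gamma\in G(R_f)$ with
$$\varphi(x')\equiv\gamma\,\varphi(x)\,\varphi(y).$$
By Lemma \ref{runge} and (\ref{coset}), the two torsors are isomorphic.
\end{proof}

\begin{remark}
We do not know whether $(*)$ can be removed in (ii), or whether (iii) holds for countable $k$.
\end{remark}

\section{Classification of twisted forms}

Let $\g$ be a simple Lie algebra over $k$. A twisted form $\CL$ of $\g\otimes_kR$ has a class $\delta(\CL)\in H^1(X,\Out(\g))$. Fix an $\Out(\g)$-torsor $\delta$. Its automorphism group $\Gamma_\delta$ is finite and acts on $G_\delta$. The forms with $\delta(\CL)=\delta$ correspond to the orbits of $\Gamma_\delta$ on $H^1(X,G_\delta^{\ad})$ \cite[III.3.3]{Gi}. The boundary map
$$d:H^1(X,G_\delta^{\ad})\longrightarrow H^2(X,\mu_\delta)$$
is equivariant. It defines the Tits class $t(\CL)\in H^2(X,\mu_\delta)/\Gamma_\delta$. We also put
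$$e(\CL)=[\CL]-[\CL_\delta]\in SK_0(R).$$
We say that $\CL$ is generically isotropic, or satisfies $(*)$, if the corresponding simple group has that property.

\begin{theorem}\label{class}
{\rm (i)} Every triple $(\delta,t,z)$, with $t\in H^2(X,\mu_\delta)/\Gamma_\delta$ and $z\in SK_0(R)$, is the triple of invariants of a twisted form $\CL$. The algebra $\CL\otimes_RK$ depends only on $(\delta,t)$.

{\rm (ii)} If $\CL$ is generically isotropic and satisfies $(*)$, every form with the same invariants is isomorphic to $\CL$.

{\rm (iii)} If $\CL$ is generically anisotropic and $k$ is uncountable, there are uncountably many pairwise non-isomorphic forms with the same invariants.
\end{theorem}

\begin{proof}
We first show that $d$ is onto. Represent a class $\tau\in H^2(X,\mu_\delta)$ by a $\mu_\delta$-gerbe $\mathcal T$. Consider the stack $\mathcal E$ of $G_\delta^{\ad}$-torsors $E$ equipped with an equivalence of $\mu_\delta$-gerbes between $\mathcal T$ and the gerbe of liftings of $E$ to $G_\delta$. This stack is a gerbe, and the automorphism group of an object is ${}^EG_\delta$. We need an object of $\mathcal E$ over $X$.

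By Theorem \ref{fields}(b) there is an object over $K$, hence over $R_f$ for some admissible $f$. By Proposition \ref{curve}(i) there is an object over $R^h$ whose torsor $E$ is trivial. Over $B$ the isomorphisms between these two objects form a $G_\delta$-torsor, which is trivial by Proposition \ref{curve}(iii). The two objects therefore glue, and $d$ is onto.

Now let $E$ be a $G_\delta^{\ad}$-torsor and put $G={}^EG_\delta$. Under the torsion bijection, the fibre of $d$ through $E$ is the image of $H^1(X,G)\to H^1(X,G^{\ad})$. On this fibre $e(\CL)$ is, up to a translation, the invariant of Theorem \ref{main}. Part (i) follows from Theorem \ref{main}(i) and Theorem \ref{fields}(a). Part (ii) follows from Theorem \ref{main}(ii). Part (iii) follows from Proposition \ref{onto}(ii), since $\Gamma_\delta$ is finite.
\end{proof}

Outside type $A$ the hypotheses of (ii) always hold, by Theorem \ref{fields}(b). The sets $H^1(X,\Out(\g))$ and $H^2(X,\mu_\delta)$ are finite. We obtain the following.

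\begin{corollary}
Assume that $\g$ is not of type $A$. The $R$-isomorphism classes of twisted forms of $\g\otimes_kR$ are in bijection with
$$\coprod_{\delta\in H^1(X,\Out(\g))}\big(H^2(X,\mu_\delta)/\Gamma_\delta\big)\times SK_0(R).$$
They are finite in number if and only if $SK_0(R)=0$. In types $G_2$, $F_4$ and $E_8$, two forms are isomorphic if and only if they are isomorphic as $R$-modules. \qed
\end{corollary}

\begin{remark}
(i) The $k$-isomorphism classes of forms are the orbits of $\Aut_k(R)$ on this set \cite[Proposition 7.1]{CGP1}. The action is by pullback of the three invariants.

(ii) Let $X$ be smooth over $\mathbb C$, and let $p_g$ be the geometric genus of a smooth compactification. If $p_g>0$, then $SK_0(R)\neq0$ by Mumford's theorem \cite{Mu}, so every $\g$ has infinitely many forms. If $p_g=0$, the vanishing of $SK_0(R)$ follows from Bloch's conjecture. That conjecture is proved in \cite{BKL} for surfaces not of general type, and a proof in general has been announced in \cite{O}.

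(iii) The three-point line is the moduli space $M_{0,4}$. The next space is
$$M_{0,5}=\Spec k\big[s,t,\tfrac1{st(s-1)(t-1)(s-t)}\big].$$
It is open in $\A^2$, so $SK_0=0$, and $H^2(M_{0,5},\mu_2)\simeq(\mathbb Z/2)^6$. Over this surface all forms of type $G_2$, $F_4$ or $E_8$ are trivial. There are exactly $64$ forms of each of the types $B_\ell$ $(\ell\ge2)$, $C_\ell$ $(\ell\ge3)$ and $E_7$.
\end{remark}

\section{Conjugacy questions on smooth surfaces}

In this section $X$ is smooth and $k$ is uncountable. Let $G$ be a simple $R$-group and $\CL=\Lie(G)$. As in \cite{CGP1}, the Cartan subalgebras that we consider are the MADs. These are the maximal $k$-subalgebras of $\CL$ whose adjoint action is diagonalizable over $k$. They correspond to the maximal split tori of $G$, compatibly with dimensions and with the action of $G(R)$ \cite[Theorem 7.1]{CGP2}. Let $\mathcal M(\CL)$ be the set of their $G(R)$-conjugacy classes.

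We denote by $r$ the rank of a maximal split torus of $G_K$, by $w$ the order of the absolute Weyl group, and by $D$ the Dynkin scheme of $G$. The scheme $D$ is a finite \'etale cover of $X$, and it plays the role of the dessin.

\begin{theorem}
{\rm (i)} Assume that $G_K$ is quasi-split and $\CH^2(D)=0$. Then every MAD has dimension $r$, and there is a surjection $\Pic(D)\to\mathcal M(\CL)$ whose fibres have at most $w$ elements. In particular, all MADs are conjugate if $\Pic(D)=0$.

{\rm (ii)} If $r\ge1$ and $G_K$ is not quasi-split, $\mathcal M(\CL)$ is uncountable.

{\rm (iii)} Assume that $r\ge3$. Then $\mathcal M(\CL)$ is finite if and only if $G_K$ is quasi-split, $\Pic(D)$ is finite and $\CH^2(D)=0$.
\end{theorem}

\begin{proof}
We use a variant of the description of conjugacy classes in \cite[\S8]{CGP1}. Suppose that $G={}^EG_1$, where $E$ is a $G_1$-torsor, and that $\lambda$ is a cocharacter of $G_1$ with centralizer $M$. The cocharacters of $G$ which are locally conjugate to $\lambda$ are the sections of $E/M$. Their $G(R)$-conjugacy classes are thus in bijection with the fibre $\Sigma$ of
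$$H^1(X,M)\longrightarrow H^1(X,G_1)$$
over $E$. Each of these cocharacters lies in a maximal split torus. A given torus contains at most $w$ of them, as one checks in one geometric fibre. Hence
\begin{equation}\label{count}
|\Sigma|\le w\,|\mathcal M(\CL)|.
\end{equation}
Put $N=\Lie(G_1)$. If $r\geq1$, Theorem \ref{main} shows that an $M$-torsor $F$ belongs to $\Sigma$ if and only if $[{}^FN]-[N]=e(E)$.

(i) Let $S$ be a maximal split torus of $G$. Its centralizer $M$ is a Levi subgroup of a parabolic subgroup \cite[XXVI.6.2]{SGA3}. Suppose that $M$ is not a torus. Its derived group then has a factor $R_{Y/X}(H)$, where $Y\to X$ is a connected finite \'etale cover and $H$ is a simple $Y$-group. The generic fibre of $H$ is quasi-split. The Dynkin scheme of $H$ is a union of components of $D$ and maps onto $Y$, so $\CH^2(Y)=0$. By Theorem \ref{main} we have $H^1(Y,H)=1$, and by Lemma \ref{twist} the group $H$ contains $\Gm$. This contradicts the maximality of $S$.

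So $M$ is a maximal torus of a Borel subgroup, and $M\simeq R_{D/X}(\Gm)$. Its maximal split subtorus is $S$. The dimension of $S$ is the number of components of $D$, which is $r$. Let $\lambda$ be the sum of the positive coroots. Then $M$ is the centralizer of $\lambda$, so $\lambda$ determines $S$. The cocharacters arising in this way from all the maximal split tori are exactly those locally conjugate to $\lambda$. Taking $G_1=G$, we obtain a surjection $\Sigma\to\mathcal M(\CL)$ whose fibres have at most $w$ elements. Finally $\CH^2(X)=0$, so $H^1(X,G)=1$ and $\Sigma=H^1(X,M)=\Pic(D)$.

(ii) Apply Lemma \ref{twist} to a minimal parabolic subgroup of $G_K$. This gives $G_1$, $E$ and $\lambda$ as above. The derived group $H$ of $M$ is nontrivial, simply connected and generically anisotropic. The $H$-torsors $F$ with $e_N(F)=e(E)$ define elements of $\Sigma$. By Proposition \ref{onto}(ii) they have uncountably many images in $H^1(X,H^{\ad})$. The map $H\to H^{\ad}$ factors through $M$, so $\Sigma$ is uncountable. We conclude by (\ref{count}).

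(iii) By (i) and (ii), it remains to show that $\mathcal M(\CL)$ is infinite when $G_K$ is quasi-split and $\CH^2(D)\ne0$. Each component of $D$ is isomorphic either to $X$ or to a fixed component $Y$ of maximal degree. Since $\CH^2(Y)$ maps onto $\CH^2(X)$, we have $\CH^2(Y)\neq0$. By Theorem \ref{div} this group is infinite.

By Lemma \ref{twist} we can write $G={}^EG_1$, where $G_1$ has a Killing couple. Since $r\geq3$, there is a component of $D$ isomorphic to $Y$ whose vertices are pairwise non-adjacent, and a second component not adjacent to it. For inner types, take any two non-adjacent vertices. For outer types, take the orbits of the following vertices, in Bourbaki's numbering: $1$ and $3$ in ${}^2A_\ell$; $\ell$ and $1$ in ${}^2D_\ell$; $1$ and $2$ in ${}^2E_6$. The corresponding standard Levi subgroup $M$ of $G_1$ is the centralizer of a cocharacter. Its derived group is $R_{Y/X}(H_1)\times H_2$, with $H_1$ of type $A_1$ and $H_2\neq1$.

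Let $z\in\CH^2(Y)$. By Proposition \ref{onto}(i) on $Y$, there is an $H_1$-torsor $F_1$ with $e_{\Lie(H_1)}(F_1)=z$. We view it as an $R_{Y/X}(H_1)$-torsor over $X$. The group $H_2$ acts on ${}^{F_1}N$. By Proposition \ref{onto}(i) on $X$, there is an $H_2$-torsor $F_2$ with
$$[{}^{F_2}({}^{F_1}N)]-[N]=e(E).$$
The $M$-torsor induced by $F_1\times F_2$ belongs to $\Sigma$. It determines $z$, because $M$ acts $\mathcal O_Y$-linearly on $\Lie(H_1)$. Hence $\Sigma$ is infinite, and so is $\mathcal M(\CL)$ by (\ref{count}).
\end{proof}

\begin{thebibliography}{AHW2}

\bibitem[AHW1]{AHW1} A. Asok, M. Hoyois and M. Wendt, {\it Affine representability results in $\A^1$-homotopy theory II}, Geom. Topol. {\bf 22} (2018), 1181--1225.

\bibitem[AHW2]{AHW2} A. Asok, M. Hoyois and M. Wendt, {\it Generically split octonion algebras and $\A^1$-homotopy theory}, Algebra Number Theory {\bf 13} (2019), 695--747.

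\bibitem[BKL]{BKL} S. Bloch, A. Kas and D. Lieberman, {\it Zero cycles on surfaces with $p_g=0$}, Compositio Math. {\bf 33} (1976), 135--145.

\bibitem[C]{C} K. \v{C}esnavi\v{c}ius, {\it Torsors on the complement of a smooth divisor}, arXiv:2204.08233.

\bibitem[CGP1]{CGP1} V. Chernousov, P. Gille and A. Pianzola, {\it Three-point Lie algebras and Grothendieck's dessins d'enfants}, arXiv preprint (2013).

\bibitem[CGP2]{CGP2} V. Chernousov, P. Gille and A. Pianzola, {\it Conjugacy theorems for loop reductive group schemes and Lie algebras}, Bull. Math. Sci. {\bf 4} (2014), 281--324.

\bibitem[CGP3]{CGP3} V. Chernousov, P. Gille and A. Pianzola, {\it A classification of torsors over Laurent polynomial rings}, Comment. Math. Helv. {\bf 92} (2017), 37--55.

\bibitem[CTGP]{CTGP} J.-L. Colliot-Th\'el\`ene, P. Gille and R. Parimala, {\it Arithmetic of linear algebraic groups over $2$-dimensional geometric fields}, Duke Math. J. {\bf 121} (2004), 285--341.

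\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, {\it Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. {\bf 244} (1979), 105--134.

\bibitem[dJ]{dJ} A. J. de Jong, {\it The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. {\bf 123} (2004), 71--94.

\bibitem[dJHS]{dJHS} A. J. de Jong, X. He and J. Starr, {\it Families of rationally simply connected varieties over surfaces and torsors for semisimple groups}, Publ. Math. IH\'ES {\bf 114} (2011), 1--85.

\bibitem[De]{De} V. V. Deodhar, {\it On central extensions of rational points of algebraic groups}, Amer. J. Math. {\bf 100} (1978), 303--386.

\bibitem[Fe]{Fe} R. Fedorov, {\it Affine Grassmannians of group schemes and exotic principal bundles over $\A^1$}, Amer. J. Math. {\bf 138} (2016), 879--906.

\bibitem[FFR]{FFR} U. First, M. Florence and Z. Rosengarten, {\it Algebraic groups with torsors that are versal for all affine varieties}, arXiv:2401.04458.

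\bibitem[Ga]{Ga} O. Gabber, {\it Affine analog of the proper base change theorem}, Israel J. Math. {\bf 87} (1994), 325--335.

\bibitem[GPa]{GPa} P. Gille and R. Parimala, {\it A local-global principle for twisted flag varieties}, arXiv:2301.07572.

\bibitem[GP]{GP} P. Gille and A. Pianzola, {\it Galois cohomology and forms of algebras over Laurent polynomial rings}, Math. Ann. {\bf 338} (2007), 497--543.

\bibitem[Gi]{Gi} J. Giraud, {\it Cohomologie non ab\'elienne}, Springer (1971).

\bibitem[H]{H} G. Harder, {\it Halbeinfache Gruppenschemata \"uber Dedekindringen}, Invent. Math. {\bf 4} (1967), 165--191.

\bibitem[Kr]{Kr} A. Krishna, {\it Murthy's conjecture on $0$-cycles on singular varieties}, Invent. Math. {\bf 217} (2019), 549--602.

\bibitem[Le]{Le} M. Levine, {\it Zero-cycles and $K$-theory on singular varieties}, Proc. Sympos. Pure Math. {\bf 46}, Part 2 (1987), 451--462.

\bibitem[Mar]{Mar} B. Margaux, {\it The structure of the group $G(k[t])$: variations on a theme of Soul\'e}, Algebra Number Theory {\bf 3} (2009), 393--409.

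\bibitem[Mat]{Mat} H. Matsumoto, {\it Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. {\bf 2} (1969), 1--62.

\bibitem[Mo]{Mo} F. Morel, {\it $\A^1$-algebraic topology over a field}, Lecture Notes in Math. {\bf 2052}, Springer (2012).

\bibitem[MS]{MS} F. Morel and A. Sawant, {\it Cellular $\A^1$-homology and the motivic version of Matsumoto's theorem}, arXiv:2007.14770.

\bibitem[Mu]{Mu} D. Mumford, {\it Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. {\bf 9} (1969), 195--204.

\bibitem[MuS]{MuS} M. P. Murthy and R. G. Swan, {\it Vector bundles over affine surfaces}, Invent. Math. {\bf 36} (1976), 125--165.

\bibitem[OS]{OS} M. Ojanguren and R. Sridharan, {\it Cancellation of Azumaya algebras}, J. Algebra {\bf 18} (1971), 501--505.

\bibitem[O]{O} OpenAI, {\it Bloch's conjecture for surfaces with $p_g=0$}, preprint (2026), github.com/openai/math.

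\bibitem[PS]{PS} V. Petrov and A. Stavrova, {\it Elementary subgroups of isotropic reductive groups}, St. Petersburg Math. J. {\bf 20} (2009), 625--644.

\bibitem[Ra]{Ra} M. S. Raghunathan, {\it Principal bundles on affine space and bundles on the projective line}, Math. Ann. {\bf 285} (1989), 309--332.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, {\it Sch\'emas en groupes}, Lecture Notes in Math. {\bf 151--153}, Springer (1970).

\bibitem[S1]{S1} A. Stavrova, {\it Isotropic reductive groups over discrete Hodge algebras}, J. Homotopy Relat. Struct. {\bf 14} (2019), 509--524.

\bibitem[S2]{S2} A. Stavrova, {\it Torsors of isotropic reductive groups over Laurent polynomials}, Doc. Math. {\bf 26} (2021), 661--673.

\bibitem[S3]{S3} A. Stavrova, {\it $\A^1$-invariance of non-stable $K_1$-functors in the equicharacteristic case}, Indag. Math. {\bf 33} (2022), 322--333.

\bibitem[VW]{VW} K. V\"olkel and M. Wendt, {\it On $\A^1$-fundamental groups of isotropic reductive groups}, C. R. Math. Acad. Sci. Paris {\bf 354} (2016), 453--458.

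\bibitem[W]{W} C. Weibel, {\it The $K$-book}, Graduate Studies in Math. {\bf 145}, Amer. Math. Soc. (2013).

\end{thebibliography}
\end{document}
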